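\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{conj}{Conjecture}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\Eu{{\mathbb E}_{\rm unif}}
\def\ve{\varepsilon}
\def\tO{\widetilde O}
\def\hall{h^{\rm all}}
\def\htree{h^{\rm tree}}

\begin{document}

\title{The best LDPC codes under MAP decoding,\\ and when they need short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a sparse parity check matrix outperform a random regular one of the same size and with the same number of ones? We answer this question for maximum a posteriori (MAP) decoding, at large degrees, on every binary input symmetric channel without noiseless outputs. The answer depends on one inequality between two moments of the channel. When it holds, as on the Gaussian channel, the random ensemble is optimal among all codes, to every order in the expansion of the gap to capacity. When it fails, as on the binary symmetric channel at all rates above $0.558$, there are regular codes whose threshold strictly exceeds that of the random ensemble and that of every regular code of large girth. These codes contain a linear number of short cycles. We identify the length of the cycles and, for generic channels, the exponential order of the best possible gain.
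\end{abstract}

\section{Introduction}

Two kinds of result limit the noise that a low density parity check (LDPC) code can withstand under optimal decoding. The first goes back to Gallager \cite{Gallager} and was extended in \cite{BKLM,SU,WS}. It applies to every code, and shows that a matrix with $k$ ones per row on average misses capacity by an amount exponentially small in $k$. The second is the replica bound of Montanari \cite{Montanari}. It is sharper, and for regular ensembles of large even check degree it is exact \cite{GMU}: their MAP threshold is the area, or Maxwell, threshold of \cite{MMRU}. However, it concerns a random graph, and says nothing about a graph designed on purpose.

It remains to find what the best code of a given density can do. The natural guess is that the random ensemble is optimal. Short cycles are normally regarded as defects. Spatial coupling, the most successful way of adding structure to a graph, brings belief propagation up to the area threshold and, for long chains, no further \cite{KRU,GMU}. We know of no earlier construction that beats this threshold at equal degrees. The converse bounds quoted above for arbitrary codes account only for the effect of individual checks.

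We show that the guess is right for some channels and wrong for others. Fix the rate and let the degrees grow. Let $v$ be half the log-likelihood ratio of the channel, and put $M_j=\E\tanh^{2j}v$. The gap between the random ensemble and capacity is of order $\ve=M_1^k$. If
\begin{equation}\label{crit}
5M_1-3M_2\le 2,
\end{equation}
then no matrix of the same density, regular or not, improves on the random ensemble by any fixed power of $\ve$. If (\ref{crit}) fails, there is an explicit odd integer $j$ such that inserting cycles of length $2j$ strictly raises the threshold, without changing any degree. The gain is $\ve^j$ up to subexponential factors, and generically no code gains more. In particular, the threshold given by the replica bound is not a limit for individual codes. The gain is very small. Its interest lies in its sign.

The method is a cluster expansion of the entropy of the syndrome. Related expansions appear in the loop calculus \cite{MR,CC}, and Macris and Vuffray \cite{MV} used polymer expansions to justify the Bethe formula for sparse codes in a high noise regime. The contribution of a cycle is the difference between a closed and an open chain, as in the finite size corrections of \cite{Ferrari}, and its computation involves the matrix of de Almeida and Thouless \cite{AT}. We also use the pinning argument of \cite{Pinning,CKPZ}. The difficulty is that the expansion need not converge on an arbitrary graph, and that we need it at the decoding threshold itself. Two ideas overcome this. A truncated expansion is a one-sided bound as soon as the sets of \emph{bounded} size are well behaved. In the other direction, a large minimum distance forces the same truncation to be accurate whenever decoding fails.

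Sections \ref{sec:ens} and \ref{sec:dec} define the codes and the thresholds. Section \ref{sec:rv} sets up the expansion, and Section \ref{sec:conc} contains a concentration argument. The main result is stated in Section \ref{sec:main} and proved in three steps: a converse for tree-like codes (Section \ref{sec:main}), a converse for arbitrary codes (Section \ref{sec:all}), and the analysis of ensembles with cycles (Section \ref{sec:ring}). Section \ref{sec:ex} treats specific channels and Section \ref{sec:end} lists what remains open. Three calculations are given in the Appendices.

\section{Code ensembles}\label{sec:ens}

We identify a check with the set of variables it involves. Two checks are adjacent if they share a variable. Connectedness and distance for checks refer to this relation. A cycle of the Tanner graph has \emph{order} $j$ if it passes through $j$ checks, so that its length is $2j$.

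Throughout, $\rho\in(0,1)$ is a fixed rational number, and $k$ is a large integer such that $l=\rho k$ is an integer. The design rate is $1-\rho$.

\subsection{Codes of given density}

\begin{df}
A sequence of binary parity check matrices with $n\to\infty$ columns has \emph{density $(l,k)$} if the matrices have at most $\rho n$ rows and at most $ln$ ones. It is \emph{tree-like} if all variables have degree $l$, all checks have degree $k$, and for each $j$ there are $o(n)$ cycles of order $j$.
\end{df}

The first class contains every code of rate at least $1-\rho$ that admits a parity check matrix with at most $ln$ ones, since redundant rows can be deleted. The second contains all regular codes of growing girth. Up to $o(n)$ multiple edges, it also contains typical codes from the standard regular ensemble.

\subsection{Ring ensembles}

A \emph{$j$-chain} consists of $j$ checks of degree $k$ placed along a line. Consecutive checks share exactly one variable, and no other variable is shared. For $j\ge3$, a \emph{$j$-ring} is defined in the same way with the checks placed around a circle. It has $j(k-1)$ variables. By a $1$-ring we mean a single check.

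\begin{df}
Let $j=1$ or $j\ge3$, and let $n$ be a multiple of $jk(k-1)$. A code from the \emph{$j$-ring ensemble} has $l$ layers of checks. In the first layer the variables are divided into fixed \emph{blocks}, each carrying a $j$-ring. Each of the layers $2,\dots,l$ lists its eligible variables in an independent uniformly random order, and cuts the list into checks of size $k$. All variables are eligible, except that those shared by two checks of a ring are not eligible in layer $2$.
\end{df}

These codes are exactly $(l,k)$-regular. For $j=1$ we recover Gallager's ensemble. For $j\ge3$ there are $n/(j(k-1))$ rings. The expected number of other cycles of any fixed order stays bounded as $n\to\infty$. We write w.h.p.\ for `with probability tending to one as $n\to\infty$'. The next fact is due to Gallager \cite{Gallager}; Appendix \ref{app:dist} gives a proof with the uniformity we need.

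\begin{lemma}\label{lem:dist}
There is $\delta=\delta(\rho)>0$ such that, for all large $k$, a code from any ring ensemble has minimum distance at least $\delta n$ w.h.p.
\end{lemma}

\section{Decoding schemes}\label{sec:dec}

Entropies are measured in nats. A binary input output symmetric channel is described by a random pair $(\theta,\sigma)\in[0,1]\times\{\pm1\}$ with $\E[\sigma|\theta]=\theta$ \cite{RU}. On input $x$, the receiver sees the reliability $\theta$ and the sign $(-1)^x\sigma$. We have $M_j=\E\,\theta^{2j}$, and the entropy of a uniform input given the output is
\begin{equation}\label{ent}
h=\log 2-\sum_{j\ge1}c_jM_j,\qquad c_j=\frac1{2j(2j-1)} .
\end{equation}
We fix a family of channels $W_h$ indexed by this entropy, such that $W_{h'}$ is a degraded version of $W_h$ for $h'>h$. The index ranges over an open interval containing the Shannon limit $h_0=\rho\log2$. Our only further assumption is that $W_{h_0}$ has \emph{no noiseless outputs}: $\Prob(\theta=1)=0$.

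Let $X$ be a uniformly random codeword and $Y$ the channel output. The syndrome of check $a$ is $S_a=\prod_{i\in a}\sigma_i$. Decoding amounts to estimating the vector $\sigma$ from the syndromes $S$ and the reliabilities $\theta$. For a set $T$ of checks, put
\[
D(T)=|T|\log2-H(S_T|\theta),\qquad d(a|T)=D(T\cup a)-D(T)=\log2-H(S_a|S_T,\theta).
\]
The function $D$ is nonnegative, and superadditive on disjoint sets of checks. The increment $d(a|T)$ lies in $[0,\log2]$ and increases with $T$. If the code has $m$ checks, forming the set $G$, then
\begin{equation}\label{basic}
H(X|Y)=H(\sigma|S,\theta)=nh-m\log2+D(G).
\end{equation}
Thus a good code is one that makes $D(G)$ small.

A sequence of codes, or an ensemble, is \emph{reliable at $h$} if its (average) MAP block error probability on $W_h$ tends to zero. By Fano's inequality this requires $H(X|Y)=o(n)$. We want to compare
\begin{align*}
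\hall&=\sup\{h:\ \text{some sequence of density $(l,k)$ is reliable at $h$}\},\\
\htree&=\sup\{h:\ \text{some tree-like sequence is reliable at $h$}\}.
\end{align*}
Clearly $\htree\le\hall\le h_0$.

\section{Random variables}\label{sec:rv}

\subsection{Channel moments}

The following quantities always refer to the channel $W_{h_0}$:
\begin{gather}
\alpha=\E(1-\theta^2)^2,\qquad \beta=\E(1-\theta^2)(1-2\theta^2),\qquad
\kappa=2(\alpha-\beta)+\tfrac12{\rm Var}(\theta^2),\nonumber\\
\Delta_j=\beta^j-\tfrac12\alpha^j+j\kappa\alpha^{j-1}.\label{Delta}
\end{gather}
We shall see that $\Delta_j$ measures the effect on $D$ of a cycle of order $j$. Since $\alpha+\beta=2-5M_1+3M_2$, condition (\ref{crit}) reads $\beta\ge-\alpha$.

\begin{lemma}\label{lem:sign}
If (\ref{crit}) holds, then $\Delta_j>0$ for all $j\ge2$. Otherwise $\Delta_j>0$ for all even $j$, and $\Delta_j<0$ for all large odd $j$.
\end{lemma}
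\begin{proof}
We have $\alpha>0$ and $r=\beta/\alpha\le1$. Moreover $\Delta_j/\alpha^j\ge r^j-\frac12+2j(1-r)$. If $r\ge-1$ or $j$ is even, then $r^j\ge1-j(1-r)$ and this lower bound is positive. If $r<-1$, the term $\beta^j$ dominates (\ref{Delta}) for large $j$.
\end{proof}

Set $\ve=M_1(W_{h_0})^k$. From now on $h$ lies in the window $|h-h_0|\le1/k$, and $M_j$ refers to $W_h$ unless stated otherwise. Each moment decreases under degradation, so by (\ref{ent}) it is Lipschitz in $h$ with constant $1/c_j$. Hence $M_1^k$ is within a constant factor of $\ve$.

Limits are taken first in $n$ and then in $k$. The symbols $o(n)$ and $o_n(1)$ refer to the first limit, and $o_k(1)$ to the second. We write $\tO(x)$ for a quantity bounded in absolute value by $e^{o(k)}x$, uniformly in $n$, in the graph and in $h$. The letters $c,C$ denote positive constants that do not depend on $n$ or $k$.

\subsection{Cluster weights}

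For a set $u$ of checks, let $\chi_u=\prod_{a\in u}S_a$, and let $w(u)$ be the number of variables that lie in an odd number of checks of $u$. Then $\vartheta(u)=\E[\chi_u|\theta]$ is the product of the reliabilities of those $w(u)$ variables. Given $\theta$, the law of $S_T$ has density
\[
1+f_T=\sum_{u\subseteq T}\vartheta(u)\chi_u
\]
with respect to the uniform law. Therefore $D(T)=\E_\theta\Eu(1+f_T)\log(1+f_T)$. Expanding formally, we obtain the series
\begin{equation}\label{series}
\sum_{r\ge2}\frac{(-1)^r}{r(r-1)}\sum_{u_1,\dots,u_r}\vartheta(u_1)\cdots\vartheta(u_r).
\end{equation}
The inner sum is over nonempty subsets of $T$ in which each check occurs an even number of times altogether. The \emph{degree} of a term is $\sum|u_i|$, and its \emph{support} is $\bigcup u_i$.

Fix an integer $L\ge2$, the order to which we work. As there are no noiseless outputs, we can choose $q$ with $M_q<M_1^{2(L+3)}$ at $h_0$. Put $J=2q(L+2)$. The \emph{weight} $K(U)$ of a set of checks is the expected sum of the terms of (\ref{series}) with support $U$ and degree at most $J$. It is bounded by a constant, and vanishes if $|U|>J/2$.

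The weight also vanishes if $U$ is disconnected. To see this, replace $\vartheta(u)$ by $x^{|u|}\vartheta(u)$. For small $x$ the series converges, and is additive over systems of checks with no common variable. So is each coefficient in $x$, and M\"obius inversion gives the claim.

The next lemma is proved in Appendix \ref{app:trunc}. Its first part needs no convergence of (\ref{series}).

\begin{lemma}\label{lem:trunc}
Fix $C$, and let $k$ be large. Let $T$ be a set of at most $k^C$ checks of any degrees, and let $a\in T$. If $w(u)\ge k|u|/2$ for all $u\subseteq T$ with $|u|\le J^2$, then
\[
d(a|T\setminus a)\ge\sum_{U:\,a\in U\subseteq T}K(U)-\ve^{L+1}.
\]
If $w(u)\ge k|u|/2$ for all $u\subseteq T$, then the sum differs from $d(a|T\setminus a)$ by at most $\ve^{L+1}$.
\end{lemma}

Write $K_j$ for the weight of a $j$-chain, and put $B_j=K(j\text{-ring})-jK_j$. Appendix \ref{app:ring} evaluates these quantities.

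\begin{lemma}\label{lem:ring}
We have $K_1=(\frac12+o_k(1))M_1^k$ and $K_2=(\frac12\alpha+o_k(1))M_1^{2k-2}$. For $3\le j\le L$,
\[
B_j=(\Delta_j+o_k(1))\,M_1^{j(k-2)}.
\]
\end{lemma}

\subsection{Counting clusters}

Let $a$ be a check of the infinite $(l,k)$-regular tree. Define
\[
\gamma_j=\frac\rho j\sum_{U\ni a,\ |U|=j}K(U),\qquad
\Gamma_L(h)=h-h_0+\sum_{j=1}^L\gamma_j .
\]
In particular $\gamma_1=\rho K_1$ and $\gamma_2=\binom l2K_2$. In view of (\ref{basic}), $\Gamma_L$ is the entropy per bit predicted by the tree, to order $L$.

Call a set $T$ of checks \emph{tame} if all its checks have degree $k$, no two share more than $\sqrt k$ variables, and no variable lies in more than $k^4$ of them.

\begin{lemma}\label{lem:count}
Let $T$ be tame.
\begin{enumerate}
\item For $U\subseteq T$ we have $K(U)=\tO(\ve^{|U|})$. The sets with more than $L$ checks have total weight $\tO(|T|\ve^{L+1})$.
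\item $D(T)\ge\sum_{U\subseteq T}K(U)-|T|\ve^{L+1}$.
\item Let $a\in T$ and $j\le L$. Suppose that the checks within distance $j$ of $a$ involve only variables of degree $l$, and contain no cycle of order less than $\max(j,3)$. If $n_j(a)$ is the number of cycles of order $j$ through $a$, then
\[
\sum_{U\ni a,\ |U|=j}K(U)=\frac{j\gamma_j}{\rho}+n_j(a)B_j ,
\]
the last term being absent for $j\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $|U|\le J/2$, each check of $U$ has at least $k-J\sqrt k$ variables that lie in no other check of $U$. In a term with support $U$, the reliability of each such variable is raised to a power at least two. This gives the first bound. The second follows because a check lies in only polynomially many (in $k$) connected sets of size at most $J/2$.

2. Order the checks and write $D(T)$ as a sum of increments. The increment of $a$ can only decrease if we condition just on the earlier checks within distance $J$ of $a$. For $|u|\le J^2$ we have $w(u)\ge(k-J^2\sqrt k)|u|$, so the first part of Lemma \ref{lem:trunc} applies. Each set $U$ is counted once, at its last check.

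3. Lift $a$ to the covering tree. A connected set of $j$ checks containing the lift projects injectively, since otherwise there would be a cycle of order less than $j$. Its image is either free of cycles or a $j$-ring, since any further sharing of variables would create a shorter cycle. A connected set containing $a$ and free of cycles is the image of exactly one such set, which is isomorphic to it. A $j$-ring through $a$ is the image of exactly $j$ of them, all $j$-chains.
\end{proof}

The sum $\sum_j\gamma_j$ consists of polynomially many monomials in $M_1,\dots,M_J$, with bounded coefficients. Each monomial has between $k/2$ and $Jk$ factors, all bounded away from $1$. Its Lipschitz constant in $h$ is thus exponentially small. So $\Gamma_L$ has slope $1+o_k(1)$ in the window. By Lemmas \ref{lem:ring} and \ref{lem:count}, it has a unique zero
\begin{equation}\label{zero}
h_L=h_0-(\rho/2+o_k(1))\,\ve .
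\end{equation}

\section{Concentration}\label{sec:conc}

Let $\sigma'$ be a fresh sample from the posterior law of $\sigma$, given the code, $S$ and $\theta$. To prove reliability, it suffices that $\sigma'$ hit the true noise with probability bounded away from zero.

\begin{lemma}\label{lem:conc}
If a ring ensemble satisfies $\liminf_n\Prob(\sigma'=\sigma)>0$ on $W_h$, then it is reliable at every $h'<h$.
\end{lemma}
\begin{proof}
Fix the code and let $I=-\log\Prob(\sigma|S,\theta)$, a variable with mean $H(X|Y)$. The variable $I_i=-\log\Prob(\sigma|S,\theta,\sigma_i)$ is the logarithm of a sum over the codewords that vanish at $i$, and does not depend on $(\theta_i,\sigma_i)$. Moreover $I-I_i=-\log\Prob(\sigma_i|S,\theta)$ has second moment at most $2$. The Efron--Stein inequality gives ${\rm Var}\,I\le2n$.

Now $\Prob(\sigma'=\sigma)=\E e^{-I}$. By the hypothesis and Chebyshev's inequality, $H(X|Y)=O(\sqrt n)$ for a fraction of the codes that is bounded away from zero. Transposing two variables in a layer changes two checks, and so changes $H(X|Y)$ by a bounded amount. As in \cite[Theorem 1]{Montanari}, Azuma's inequality shows that $H(X|Y)$ concentrates over the ensemble. Hence $\E H(X|Y)=o(n)$.

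Let $Y'$ be the output of the better channel $W_{h'}$, and obtain $Y$ by degrading it. Let $Y'_{\sim i}$ denote $Y'$ without its $i$-th entry. By the chain rule, and because the channel is memoryless,
\[
H(X|Y)\ge I(X;Y'|Y)\ge\sum_iI(X_i;Y_i'|Y_i,Y'_{\sim i})=\sum_i\E\,g(\pi_i).
\]
Here $\pi_i=\Prob(X_i=1|Y'_{\sim i})$, and $g(\pi)$ is the information $I(X_i;Y_i'|Y_i)$ for one bit with prior $\pi$. The function $g$ is concave and nonnegative, and $g(1/2)=h-h'$. So $g(\pi)\ge2(h-h')\min(\pi,1-\pi)$, and bitwise decoding on $W_{h'}$ makes $o(n)$ errors on average. By Lemma \ref{lem:dist}, the codeword nearest to its output is w.h.p.\ the transmitted one.
\end{proof}

\section{Main result and proof for tree-like codes}\label{sec:main}

\begin{thm}\label{main}
Fix $\rho$ and a family of channels as in Section \ref{sec:dec}. Let $k\to\infty$ with $l=\rho k$. Then $h_0-\htree=(\rho/2+o_k(1))\ve$, and the following holds.
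\begin{enumerate}
\item Suppose that $W_{h_0}$ satisfies $5M_1-3M_2\le2$. For every $A>0$ and all large $k$,
\[
0\le\hall-\htree\le\ve^A ,
\]
and Gallager's ensemble is reliable at $\hall-\ve^A$.
\item Suppose that $W_{h_0}$ satisfies $5M_1-3M_2>2$. Let $j_*$ be the least $j\ge2$ with $\Delta_j<0$, an odd integer. There is $c>0$ such that, for all large $k$, the $j_*$-ring ensemble is reliable at
\[
\htree+c\,\ve^{j_*}/k .
\]
If moreover $\Delta_j\ne0$ for $2\le j<j_*$, then $\hall-\htree=e^{o(k)}\ve^{j_*}$.
\end{enumerate}
\end{thm}

The theorem rests on three statements. In each of them $L\ge2$ is fixed, $k$ is large, and $h$ is in the window.

\begin{propo}\label{p:tree}
Every tree-like sequence satisfies
\begin{equation}\label{conv}
\liminf_{n\to\infty}\frac1nH(X|Y)\ge\Gamma_L(h)-\tO(\ve^{L+1}).
\end{equation}
\end{propo}

\begin{propo}\label{p:all}
If $\Delta_j>0$ for $3\le j\le L$, then (\ref{conv}) holds for every sequence of density $(l,k)$.
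\end{propo}

\begin{propo}\label{p:ring}
Let either $j=1$ and $b=0$, or $j=L\ge3$ and $b=B_j/(j(k-1))$. There is a positive quantity $E=\tO(\ve^{L+1})$ with the following property. If $\Gamma_L(h)+b<-E$, the $j$-ring ensemble is reliable at every $h'<h$.
\end{propo}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{p:tree} gives $\htree\le h_L+\tO(\ve^{L+1})$. By Proposition \ref{p:ring}, Gallager's ensemble is reliable below $h_L-\tO(\ve^{L+1})$. Its typical members form a tree-like sequence, so
\begin{equation}\label{treeval}
\htree=h_L+\tO(\ve^{L+1})\qquad\text{for every fixed $L\ge2$.}
\end{equation}
The first assertion follows from (\ref{zero}).

In case 1, Lemma \ref{lem:sign} lets us apply Proposition \ref{p:all} for every $L$. Thus $\hall\le h_L+\tO(\ve^{L+1})$, and it suffices to take $L>A$.

In case 2, take $L=j=j_*$ in Proposition \ref{p:ring}. Lemma \ref{lem:ring} gives $b\le-c\,\ve^L/k$, which dominates the error terms. With (\ref{treeval}), this proves the claim on the ring ensemble. The matching upper bound follows from Proposition \ref{p:all} and (\ref{treeval}) with $L=j_*-1$.
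\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tree}]
Delete the $o(n)$ checks that lie on cycles of order $2$. This does not increase $D$, and leaves a tame set. All but $o(n)$ of its checks satisfy the hypothesis of Lemma \ref{lem:count}(3) with $n_j(a)=0$, for all $j\le L$. The three parts of that lemma give
\[
D(G)\ge n\sum_{j\le L}\gamma_j-\tO(n\ve^{L+1})-o(n).
\]
Now apply (\ref{basic}).
\end{proof}

\section{Proof for arbitrary codes}\label{sec:all}

We prove Proposition \ref{p:all}. The idea is that each departure from the regular tree increases $D$ at some order in $\ve$, and can decrease it only at higher orders. Adding fewer than $k$ zero columns and some zero rows, we may assume that there are exactly $m=\rho n$ checks, of average degree at most $k$.

\subsection{One check and two checks}

A single check of degree $r$ has $D=d_r:=\sum_ic_iM_i^r$. This sequence is decreasing and convex, and its second difference at $r=k$ is at least $c\ve$. Hence some decreasing affine function equals $d_k$ at $k$, and lies at least $c\ve$ below $d_r$ at every other integer $r\ge0$. Summing over all checks gives
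\begin{equation}\label{one}
\sum_{a:\,|a|\ne k}\bigl(d_{|a|}-d_k-c\ve\bigr)\ge0 .
\end{equation}
By Lemma \ref{lem:trunc}, $|d_k-K_1|\le\ve^{L+1}$.

Next let $a,a'$ have degree $k$ and share $r\ge1$ variables. Given $\theta$, the covariance of their syndromes is $tt'(1-t_*^2)$. Here $t$ and $t'$ are the products of the reliabilities of the unshared variables of $a$ and $a'$, and $t_*$ is the product over the shared ones. Pinsker's inequality yields
\begin{equation}\label{two}
D(\{a,a'\})-2d_k\ge\tfrac12M_1^{2k}x_r,\qquad x_r=(M_1^{-r}-1)^2+(M_2/M_1^2)^r-1 .
\end{equation}
Since $M_2\ge M_1^2$, Bernoulli's inequality gives $x_r\ge rx_1+r(r-1)(M_1^{-1}-1)^2$. By Lemma \ref{lem:ring}, $K_2=(\frac12+o_k(1))M_1^{2k}x_1$. If $r\le\sqrt k$, Lemma \ref{lem:trunc} identifies the left side of (\ref{two}) with $K(\{a,a'\})$ up to $O(\ve^3)$. Therefore
\begin{equation}\label{pair}
K(\{a,a'\})\ge rK_2+c\ve^2\qquad\text{for }2\le r\le\sqrt k .
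\end{equation}

\subsection{Reduction to a tame set}

We remove checks in three rounds.
\begin{enumerate}
\item Remove every check of degree different from $k$.
\item As long as possible, remove two checks that share more than $\sqrt k$ variables.
\item As long as possible, remove $k^4$ checks that contain a common variable.
\end{enumerate}
Let $s$ be the number of checks removed and $T$ the remaining set, which is tame. We claim that
\begin{equation}\label{clean}
D(G)\ge D(T)+s\,(d_k+k^3\ve^2).
\end{equation}
By superadditivity, it suffices to show that each round contributes at least $d_k+k^3\ve^2$ per check. For the first round this follows from (\ref{one}). For the second it follows from (\ref{two}), as $x_r\ge(M_1^{-\sqrt k}-1)^2$. A group removed in the third round is tame, and each of its $\binom{k^4}2$ pairs has weight at least $c\ve^2$. By Lemma \ref{lem:count}, its value of $D$ is at least $k^4d_k+c\binom{k^4}2\ve^2-\tO(\ve^3)$, which is enough.

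\subsection{Summing the weights}

Let $l_i$ be the degree of variable $i$ in $T$, and let $N_1$ be the number of variables with $l_i\ne l$. Let $N_2$ be the number of pairs of checks of $T$ that share at least two variables. For $j\ge3$, let $N_j$ be the number of cycles of order $j$ in $T$.

Single checks have total weight $(m-s)K_1$. Since $\sum_i(l_i-l)=-ks$,
\[
\sum_i\binom{l_i}2=n\binom l2-(l-\tfrac12)ks+\frac12\sum_i(l_i-l)^2\ge n\binom l2-k^2s+\frac{N_1}2 .
\]
Together with (\ref{pair}), this gives
\[
\sum_{|U|=2}K(U)\ge n\gamma_2+c\ve^2(N_1+N_2)-Ck^2\ve^2s .
\]
For $3\le j\le L$, the hypothesis of Lemma \ref{lem:count}(3) fails for at most $k^C(N_1+\dots+N_{j-1})$ checks. For such a check, both sides of its conclusion are $\tO(\ve^j)$. Summing over the checks and dividing by $j$, we get
\[
\sum_{|U|=j}K(U)=n\gamma_j+N_jB_j+\tO(\ve^j)\,(s+N_1+\dots+N_{j-1}).
\]
By hypothesis and Lemma \ref{lem:ring}, $B_j\ge c\ve^j$. We now combine these estimates with (\ref{clean}) and Lemma \ref{lem:count}(1,2):
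\begin{align*}
D(G)\ge{}& n\sum_{j\le L}\gamma_j-\tO(n\ve^{L+1})+(k^3-Ck^2)\ve^2s+c\ve^2(N_1+N_2)\\
&+\sum_{j=3}^L\Bigl[c\ve^jN_j-\tO(\ve^j)(s+N_1+\dots+N_{j-1})\Bigr].
\end{align*}
For large $k$, the total coefficient of $s$ and of each $N_j$ is nonnegative. Dropping these terms and using (\ref{basic}) proves Proposition \ref{p:all}.\qed

\section{Proof for ring ensembles}\label{sec:ring}

We prove Proposition \ref{p:ring}. By Lemma \ref{lem:conc}, it is enough to exclude that $\Prob(\sigma'=\sigma)\to0$ along a subsequence. Assume that this happens. We shall deduce that
\begin{equation}\label{goal}
\E D(G)\le\E\sum_{U\subseteq G}K(U)+\tO(n\ve^{L+1})+o(n).
\end{equation}
Apart from $o(n)$ exceptions in expectation, no check is within distance $J$ of a cycle of order at most $J$ other than a ring. By Lemma \ref{lem:count}(1,3), the right side is then $n(\sum_{i\le L}\gamma_i+b)+\tO(n\ve^{L+1})+o(n)$. So (\ref{basic}) gives
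\[
\frac1n\E H(X|Y)\le\Gamma_L(h)+b+\tO(\ve^{L+1})+o_n(1).
\]
For a suitable $E$ this is negative, which is the desired contradiction.

To prove (\ref{goal}), discard the last fraction $\eta=\ve^{L+1}$ of the checks of each random layer. This changes $D(G)$ and the sum of the weights by $\tO(n\ve^{L+1})$. Order the retained checks layer by layer, and let $G_a$ be the set of retained checks that precede $a$. It suffices to prove, uniformly in the position of $a$, that
\begin{equation}\label{incr}
\E\,d(a|G_a)\le\E\sum_{U:\,a\in U\subseteq G_a\cup a}K(U)+2\ve^{L+1}+o_n(1).
\end{equation}
For the first layer this is Lemma \ref{lem:trunc}, applied within a block. Let $a$ belong to a random layer.

\subsection{The neighborhood of a check}

Give $a$ level $0$. For $r=1,\dots,J$, give level $r$ to the new blocks met by checks of level $r-1$, and then to the new checks of $G_a$, from random layers, that meet those blocks. The blocks found in this way are called \emph{inner}. The \emph{inner checks} are their rings and the checks of level less than $J$. The checks of level $J$ are the \emph{boundary checks}. The rest of $G_a$ are the \emph{far checks}. There are at most $k^C$ inner and boundary checks.

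With probability $1-O(1/n)$ the exploration has no collisions, and we assume so. Then the only cycles among the inner checks are disjoint rings. Also, each boundary check $e$ has exactly one variable $i(e)$ in an inner block. We call its other $k-1$ variables \emph{outer}.

A set $u$ of inner checks has at most $|u|/3$ independent cycles, so it involves at least $(k-\frac43)|u|$ variables. As there are $k|u|$ edges, at least $(k-\frac83)|u|$ of those variables occur only once. Thus
\begin{equation}\label{expand}
w(u)\ge(k-3)|u| .
\end{equation}

Condition on the inner checks, the far checks, and the positions and inner variables of the boundary checks. Consider a layer $r$ that has boundary checks. Let $P_r$ be the set of its eligible variables that lie neither in an inner block nor in a far check of that layer. By symmetry, the outer variables of layer $r$ are a uniform sample without replacement from $P_r$.

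Up to a bounded number of elements, $P_r$ is the union of the checks of layer $r$ that are absent from $G_a$. So $|P_r|\ge\eta n/2$. At a cost $o_n(1)$, we may therefore take the list $V$ of outer variables to have independent entries, uniform in the respective sets $P_r$.

\subsection{The outer variables are independent and uncertain}

Fix a large integer $\tau$. Draw $t$ uniformly from $\{0,\dots,\tau-1\}$, draw $t$ independent copies of $V$, and reveal $\sigma$ on the variables they contain. This can only increase $d(a|G_a)$. Let $F$ consist of the revealed values, the syndromes of the far checks, and the reliabilities outside the inner blocks. Put $\mu_v=\E[\sigma_v|F]$.

Consider the relative entropy of the posterior law of $\sigma_V$ with respect to the product of its marginals. Its mean is a sum over the entries $v$ of $V$. The summand is the information, given $F$, between $\sigma_v$ and the values at the earlier entries. Those entries are distributed as part of one more copy of $V$, independent of $v$. So the summand is at most the decrease of $\E H(\sigma_v|F)$ when $t$ increases by one. Averaging over $t$, the decreases telescope, and
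\begin{equation}\label{pin}
\text{the mean relative entropy is at most }\ |V|(\log2)/\tau .
\end{equation}

We next claim that, w.h.p.,
\begin{equation}\label{uncertain}
\frac1{|P_r|}\sum_{v\in P_r}|\mu_v|\le1-\frac\delta4\qquad\text{for each }r .
\end{equation}
This is where we use that decoding fails. W.h.p.\ $\sigma'\ne\sigma$, so by Lemma \ref{lem:dist} they differ in at least $\delta n$ places. For large $k$, they then differ on a fraction at least $2\delta/3$ of the eligible variables of each layer. The checks absent from $G_a$ form a uniformly random subset of their layer, independent of the code and of the noise. Hence $\sigma$ and $\sigma'$ differ w.h.p.\ on a fraction at least $\delta/2$ of each $P_r$.

This remains true if $\sigma'$ is also conditioned on the revealed values. Indeed, for any $y>0$, the posterior probability of those values exceeds $y$, except with probability $y2^{\tau|V|}$. Conditioning on an event of probability above $y$ multiplies probabilities by at most $1/y$.

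Now consider the posterior means of the $\sigma_v$, given all syndromes, all reliabilities and the revealed values. Their mean square on $P_r$ is the posterior expectation of the mean of $\sigma_v\sigma'_v$ on $P_r$. It is thus at most $1-\delta+o_n(1)$ w.h.p., and their mean absolute value is at most $1-\delta/3$. The $\mu_v$ are conditional expectations of these posterior means. Jensen's inequality gives (\ref{uncertain}).

\subsection{The boundary carries almost no information}

Replace the posterior law of $\sigma_V$ by the product of its marginals. The conditional entropy of a bit is uniformly continuous in total variation. By (\ref{pin}), the resulting error in the mean increment vanishes as $\tau\to\infty$, uniformly in $n$.

For a boundary check $e$, write $S_e=\sigma_{i(e)}\xi_e$, where $\xi_e$ is the product of its outer signs. Given $F$ and $V$, the $\xi_e$ are now independent, with means $\nu_e=\prod_v\mu_v$, the product being over the outer variables of $e$. They are also independent of the noise in the inner blocks.

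We can generate $\xi_e$ as follows. With probability $|\nu_e|$, declare $e$ \emph{active} and set $\xi_e={\rm sign}\,\nu_e$. Otherwise let $\xi_e$ be uniform. Revealing the active set can only increase the increment. After that, an inactive check tells us nothing, and an active one tells us $\sigma_{i(e)}$.

Average over $V$, on the event (\ref{uncertain}). The boundary checks are then active independently, each with probability at most $(1-\delta/4)^{k-1}$. More than $s$ of them are active with probability at most
\[
\bigl[k^C(1-\delta/4)^{k-1}\bigr]^{s+1}.
\]
This is less than $\ve^{L+1}$ for large $k$, if $s$ is a large enough constant independent of $k$.

Suppose that at most $s$ checks are active. What remains is the increment of $a$ within the inner checks, after deleting at most $s$ variables from blocks of level $J$. By (\ref{expand}), every set $u$ still has $w(u)\ge k|u|/2$. The second part of Lemma \ref{lem:trunc} therefore applies.

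A connected subset of $G_a\cup a$ that contains $a$ and has at most $J/2$ checks meets only blocks of level at most $J/2$. It consists of inner checks, and the deletions do not affect it. So the sum of weights is the one in (\ref{incr}). Letting $n\to\infty$ and then $\tau\to\infty$ proves (\ref{incr}), and with it Proposition \ref{p:ring}.\qed

\section{Examples and applications}\label{sec:ex}

\subsection{Gaussian channel}

Here $\theta=|\tanh v|$, where $v$ has density $e^vg(v)$ and $g$ is proportional to a centered Gaussian density. Since $-{\rm sech}''={\rm sech}\,(1-2\tanh^2)$,
\[
\beta=-\int g(v)\,{\rm sech}''(v)\,dv=\int g'(v)\,{\rm sech}'(v)\,dv\ge0 .
\]
So (\ref{crit}) holds at every signal to noise ratio. At every rate, Gallager's ensemble is optimal to all orders among the codes of its density. As $\beta$ is linear in the channel, the same holds under fading known to the receiver.

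\subsection{Binary symmetric channel}

Let $p$ be the crossover probability at the Shannon limit, and put $y=4p(1-p)$. Then $\alpha=y^2$, $\beta=y(2y-1)$, and
\[
\Delta_j=y^j\bigl[(2y-1)^j-\tfrac12y^j+2jy^{j-1}(1-y)\bigr].
\]
Condition (\ref{crit}) fails exactly when $y<1/3$. The table gives the length of the useful cycles; the boundaries are rounded.
\begin{center}
\begin{tabular}{ccc}
\hline
Rate & $p$ & Shortest useful cycle\\
\hline
above $0.693$ & below $0.0549$ & length $6$\\
$0.643$ to $0.693$ & $0.0549$ to $0.0677$ & length $10$\\
$0.558$ to $0.643$ & $0.0677$ to $0.0918$ & length $14$ or more\\
below $0.558$ & above $0.0918$ & none\\
\hline
\end{tabular}
\end{center}
For instance, at rate $3/4$ and for all large $l$, there are $(l,4l)$-regular codes with many cycles of length $6$ that correct a strictly larger fraction of random errors than any $(l,4l)$-regular codes of growing girth.

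The mechanism is easiest to see for small $p$, where $\Delta_3=-y^3+O(y^4)$. Adjacent syndromes have a small positive covariance $r$, and each adjacent pair adds about $r^2/2$ to $D$. When three checks are pairwise adjacent through different variables, the three correlations are partly redundant. The cubic term of (\ref{series}) then subtracts $r^3$.

\subsection{Comparison with previous bounds}

Proposition \ref{p:all} has no hypothesis when $L=2$. Hence, for every channel considered here, the optimal threshold $h=\hall$ satisfies
\[
h_0-h=\rho\sum_{i\ge1}c_iM_i^k+(1+o_k(1))\,\frac{l(l-1)}4\,\alpha M_1^{2k-2},
\]
with the moments evaluated at $h$. Keeping only the first term gives the bound of Gallager \cite{Gallager} in the form due to Wiechman and Sason \cite{WS}. Under (\ref{crit}), the zeros $h_L$ supply all further terms.

Proposition \ref{p:tree} bounds the entropy of the standard regular ensemble, since $o(n)$ checks have no effect. For large even degrees and smooth channel families, the MAP threshold of that ensemble is the area threshold \cite{GMU}. When (\ref{crit}) fails, the ring ensemble therefore decodes strictly beyond the area threshold, which is also the limit reached by spatial coupling \cite{KRU}. So the replica formula of \cite{Montanari}, exact for that ensemble, is not a lower bound on the entropy of every code with the same degrees.

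\section{Generalizations and conclusion}\label{sec:end}

Our results have three limitations. First, they require large degrees, and we have not made the required size explicit. We do not know whether cycles can improve the $(3,6)$ ensemble on any channel. Second, we exclude channels with noiseless outputs, and in particular the erasure channel. Third, part 1 of Theorem \ref{main} leaves an error smaller than every power of $\ve$. Removing it would require control of cycles of all lengths at a fixed degree.

\begin{conj}
If $5M_1-3M_2<2$, then $\hall=\htree$ for all sufficiently large $k$.
\end{conj}

When (\ref{crit}) fails, we have found the best gain only up to a subexponential factor. Our ensemble puts each check in at most one ring, and denser packings of cycles should do better. It would also be interesting to know whether a spatially coupled ring ensemble attains the improved threshold under message passing, with each ring treated as one node.

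\appendix

\section{Minimum distance}\label{app:dist}

We prove Lemma \ref{lem:dist} using only the layers $3,\dots,l$. Let $\pi$ be the probability that a given word of weight $w=\omega n$, with $\omega\le1/2$, satisfies one such layer. The expected number of codewords of weight $w$ is at most $\binom nw\pi^{l-2}$.

If the word satisfies the layer, its support can be split into pairs, each contained in a check. Hence $\pi\le w^{w/2}(2k/n)^{w/2}$, and
\[
\binom nw\pi^{l-2}\le\bigl[2ek(2k\omega)^{(l-4)/2}\bigr]^w .
\]
For $\omega\le1/(8k)$ and large $k$, the bracket is at most $1/2$. It tends to zero with $n$ for each fixed $w$. So these weights contribute $o_n(1)$ in total.

For $\omega>1/(8k)$, compare with a word of independent bits of mean $\omega$, which has weight $w$ with probability at least $1/(n+1)$. This gives
\[
\pi\le(n+1)\Bigl(\frac{1+(1-2\omega)^k}2\Bigr)^{n/k}\le(n+1)\Bigl(\frac{1+e^{-1/4}}2\Bigr)^{n/k}.
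\]
Since $(l-2)/k\ge\rho/2$, the expected number of codewords is exponentially small for $\omega\le\delta$, provided $\delta$ is small enough in terms of $\rho$.\qed

\section{Truncation of the expansion}\label{app:trunc}

We prove Lemma \ref{lem:trunc}. Here `poly' denotes a factor bounded by a fixed power of $k$. Put $z=\ve^{1/(2q)}$, so that $z^J=\ve^{L+2}$. If $w(u)\ge k|u|/2$, then Markov's inequality and the choice of $q$ give
\[
\Prob\bigl(\vartheta(u)>z^{|u|}\bigr)\le\bigl(\ve^{-1}M_q^{k/2}\bigr)^{|u|}\le\ve^{(L+2)|u|}.
\]
Call $\theta$ \emph{good} if $\vartheta(u)\le z^{|u|}$ for all the sets $u$ covered by the hypothesis. The probability that $\theta$ is not good is at most $(1+\ve^{L+2})^{|T|}-1\le{\rm poly}\cdot\ve^{L+2}$.

Given $\theta$, both the increment and the truncated series are bounded by poly. So the values of $\theta$ that are not good contribute at most ${\rm poly}\cdot\ve^{L+2}$. It suffices to prove both claims for a fixed good $\theta$, with an error of this size. As before, we replace $\vartheta(u)$ by $x^{|u|}\vartheta(u)$. The value of interest is $x=1$.

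\emph{Second claim.} The series (\ref{series}) is dominated termwise by
\[
\sum_{r\ge2}\frac{\bigl((1+zx)^{|T|}-1\bigr)^r}{r(r-1)} .
\]
This is at most $1$ at $x=1/(2z|T|)>1$. Hence the series converges at $x=1$, and its terms of degree greater than $J$ add up to at most $(2z|T|)^J$. Apply this to $T$ and to $T\setminus a$, and subtract.

\emph{First claim.} Write $1+f_T=A+S_aB$, where $A$ and $B$ do not involve $S_a$. Thus $A=1+f_{T\setminus a}$. The difference between the series for $T$ and for $T\setminus a$ is the expansion in $x$ of
\begin{equation}\label{diff}
\Eu\bigl[(1+f_T)\log(1+S_aB/A)\bigr].
\end{equation}
Let $g$ be the Taylor polynomial of $B/A$ in $x$, of order $J$. It involves only the $\vartheta(u)$ with $|u|\le J$, and has no constant term. So $|g|\le{\rm poly}\cdot z\le1/2$ at $x=1$.

We use $(1+S_ag)/2$ as a predictor for $S_a$. By Gibbs' inequality, the increment given $\theta$ is at least $\E[\log(1+S_ag)\,|\,\theta]$. Replace $\log(1+\cdot)$ by its Taylor polynomial $P$ of order $J$, with an error of at most ${\rm poly}\cdot z^J$. What remains is the value at $x=1$ of
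\[
Q(x)=\Eu\bigl[(1+f_T)P(S_ag)\bigr].
\]
Only characters $\chi_u$ with $|u|\le J^2$ occur in $P(S_ag)$. So $Q$ is a sum of polynomially many monomials, with bounded coefficients, in the $x^{|u|}\vartheta(u)$ with $|u|\le J^2$. It agrees with (\ref{diff}) through order $x^J$. Since $\theta$ is good, its remaining terms add up to at most ${\rm poly}\cdot z^J$.\qed

\section{Weights of rings and chains}\label{app:ring}

We prove Lemma \ref{lem:ring}. First, $K_1=\sum_{i\le J/2}c_iM_i^k$, and $M_2/M_1$ is bounded away from $1$. This gives the formula for $K_1$.

In a $j$-ring or $j$-chain, each check has at least $k-2$ unshared variables. A term in which some check occurs four or more times is therefore $O((M_2/M_1)^k\ve^j)$, which is negligible. We need only the terms in which every check occurs exactly twice.

Replace the coefficient $(-1)^r/(r(r-1))$ in (\ref{series}) by $\binom Rr$. The expected sum of the terms we need becomes a polynomial in $R$. Its derivative at $R=1$ is the original sum, because $\frac d{dR}\binom Rr=(-1)^r/(r(r-1))$ at $R=1$, for $r\ge2$. The polynomial is determined by its values at the integers $R\ge4$.

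For such $R$, we are summing over $R$-tuples $(u_1,\dots,u_R)$ of possibly empty sets. Each check chooses the pair of indices in $\{1,\dots,R\}$ at which it occurs. An unshared variable contributes a factor $M_1$. A variable shared by checks with pairs $\pi,\pi'$ contributes
\[
N_{\pi\pi'}=1,\ M_1,\ M_2\qquad\text{according as}\qquad|\pi\cap\pi'|=2,\ 1,\ 0 .
\]
So the sum is $M_1^{j(k-2)}\,{\rm tr}\,N^j$ for a ring, and $M_1^{j(k-2)+2}\,{\bf1}^{\sf T}N^{j-1}{\bf1}$ for a chain.

The eigenspaces of $N$ are the constants, the functions $\{p,p'\}\mapsto y_p+y_{p'}$ with $\sum y_p=0$, and the orthogonal complement of these. The eigenvalues and multiplicities are
\begin{align*}
\lambda_0&=1+2(R-2)M_1+\tbinom{R-2}2M_2, &&1,\\
\lambda_1&=1+(R-4)M_1-(R-3)M_2, &&R-1,\\
\lambda_2&=1-2M_1+M_2, &&R(R-3)/2 .
\end{align*}
The moments at $h$ and at $h_0$ differ by $o_k(1)$. Up to this error, at $R=1$ we have $\lambda_0=\lambda_2=\alpha$, $\lambda_1=\beta$, and $d\lambda_0/dR=2M_1-\frac32M_2$. The derivatives at $R=1$ are then
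\begin{align*}
\frac d{dR}\,{\rm tr}\,N^j&=j\alpha^{j-1}\bigl(2M_1-\tfrac32M_2\bigr)+\beta^j-\tfrac12\alpha^j,\\
\frac d{dR}\,{\bf1}^{\sf T}N^{j-1}{\bf1}&=\frac d{dR}\Bigl[\tbinom R2\lambda_0^{j-1}\Bigr]=\tfrac12\alpha^{j-1}.
\end{align*}
The second line with $j=2$ gives $K_2$. Subtracting $jM_1^2$ times the second line from the first gives $\Delta_j$, because $2M_1-\frac32M_2-\frac12M_1^2=\kappa$.\qed

\end{document}
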